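\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\lpt}{\mathrm{lpt}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{Fractional Longest Path and Cycle Transversals in Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a connected graph whose longest paths have $\ell$ vertices. We prove that in every family of longest paths of $G$, some vertex lies on an $\Omega(1/\log^6\ell)$ fraction of the members. Equivalently, the longest paths have a fractional transversal of weight $O(\log^6\ell)$. For longest cycles in a $2$-connected graph we obtain $O(\log^4\ell)$. The bounds previously known for arbitrary graphs were polynomial. As a consequence, any $m\ge2$ longest paths can be met by $O(\log^6\ell\,\log m)$ vertices.
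\end{abstract}

\section{Introduction}

Any two longest paths in a connected graph meet, and in 1966 Gallai~\cite{G68} asked if a single vertex must lie on all of them. Walther~\cite{W69} found a graph in which no vertex does. Much of the later work, surveyed in~\cite{SZZ13}, asks how much of Gallai's statement survives.

One line of work studies $\lpt(G)$, the least number of vertices needed to meet all longest paths of a connected graph $G$, and its analogue $\lct(G)$ for longest cycles of a $2$-connected graph. Gr\"unbaum~\cite{Gr74} gave an example with $\lpt(G)=3$. For $n$-vertex graphs, upper bounds were obtained by Rautenbach and Sereni~\cite{RS14}, by Long, Milans, and Munaro~\cite{LMM21}, and by Kierstead and Ren~\cite{KR23}. Norin, Steiner, Thomass\'e, and Wollan~\cite{NSTW25} then bounded both parameters by $\sqrt{8n}$, and showed $\lpt(G)=O(\ell^{5/9})$ when the longest paths have $\ell$ vertices. For chordal graphs, Long, Milans, and Wigal~\cite{LMW24} proved the far smaller bounds $\lpt(G)=O(\log^2n)$ and $\lct(G)=O(\log n)$. Their argument rests on the tree structure of chordal graphs.

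A second line of work starts from a given family of longest paths. Skupie\'n~\cite{S96} showed that seven longest paths need not have a common vertex. Whether three always do is a well-known open problem; see~\cite{MNZ26,SZZ13}. The general question here is how large a part of the family must pass through one vertex.

The two lines meet in the fractional version of the problem. Let $\lpt^*(G)$ be the least total weight of a nonnegative weighting of $V(G)$ in which every longest path has weight at least $1$. Define $\lct^*(G)$ in the same way for longest cycles. Restricting the weights to $0$ and $1$ gives $\lpt(G)$ and $\lct(G)$. By duality, $1/\lpt^*(G)$ is the largest $\alpha$ such that in every list of longest paths, repetitions allowed, some vertex lies on at least an $\alpha$ fraction of the entries. To our knowledge, the only bounds on $\lpt^*$ and $\lct^*$ valid for all graphs have been the polynomial ones inherited from $\lpt$ and $\lct$. We show that, for the fractional parameters, the polylogarithmic behavior of chordal graphs extends to every graph.

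\begin{theorem*}[See Theorem~\ref{thm:paths}]
If $G$ is a connected graph whose longest paths have $\ell\ge2$ vertices, then $\lpt^*(G)=O(\log^6\ell)$.
\end{theorem*}

\begin{theorem*}[See Theorem~\ref{thm:cycles}]
If $G$ is a $2$-connected graph whose longest cycles have $\ell$ vertices, then $\lct^*(G)=O(\log^4\ell)$.
\end{theorem*}

It follows that $O(\log^6\ell)$ vertices meet $99\%$ of the longest paths of any connected graph. It also follows that $\lpt(G)$ is polylogarithmic in $n$ whenever $G$ has at most quasi-polynomially many longest paths. We do not improve the worst-case bound on $\lpt(G)$ itself, and we do not know whether the logarithms in our theorems are necessary.

The fractional parameters also govern Lov\'asz's problem on long paths in vertex-transitive graphs, since such a graph has $\lpt^*(G)=n/\ell$. Several advances on that problem went through transversals; see~\cite{BCPS26,NSTW25}. Li and Methuku~\cite{LM26} recently proved that connected vertex-transitive graphs have cycles of length $n^{1-o(1)}$. Ma and Zhao~\cite{MZ26} then obtained cycles of length $\Omega(n)$, which says that $\lpt^*$ and $\lct^*$ are bounded on this class. For vertex-transitive graphs our theorems are weaker than theirs by a polylogarithmic factor, but they need no symmetry.

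We use an idea from the proof of Ma and Zhao, who adapt an argument of Segal and Verstra\"ete for tough graphs (see~\cite{MZ26,SV26}). They merge disjoint cycles in rounds, each of which raises the minimum length by a factor $3/2$ at a small cost in total length. Lemma~\ref{lem:round} is a version of their round. To find the initial cycles and the paths that join them, they assume a toughness-like condition, which an arbitrary graph need not satisfy. We obtain both from a hypothetical probability distribution on longest paths or cycles that uses each vertex rarely. In place of the size of a subgraph, we work with the probability that a random longest path or cycle meets it.

Section~\ref{sec:prelim} fixes notation and collects standard tools. Section~\ref{sec:cycles} develops the main construction and treats cycles. Section~\ref{sec:paths} treats paths, where the two ends need separate care. Section~\ref{sec:apps} gives consequences for ordinary transversals and for graphs with symmetry, and Section~\ref{sec:conclusion} lists open problems. We have not optimized the exponents or the implied constants, which are very large.

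\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple unless stated otherwise, and $\lg$ is the logarithm to base $2$. We write $|H|$ for the number of vertices of $H$, so a cycle $D$ has length $|D|$. Two subgraphs \emph{meet} if they have a common vertex, and are \emph{disjoint} otherwise. The total length of a family $\DD$ of disjoint cycles is denoted by $\|\DD\|$.

A \emph{route} is a path or a cycle. A family of routes is \emph{intersecting} if every two members meet. The longest paths of a connected graph form an intersecting family, and so do the longest cycles of a $2$-connected graph; see, for example,~\cite{LMW24}.

For a nonempty family $\FF$ of routes in $G$, let $\tau^*(\FF)$ be the least total weight of a nonnegative weighting of $V(G)$ that gives every member of $\FF$ weight at least $1$.

\begin{lemma}\label{lem:duality}
Let $t=\tau^*(\FF)$. Under every probability distribution on $\FF$, some vertex belongs to the random member with probability at least $1/t$. Under some distribution, no vertex does so with probability greater than $1/t$.
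\end{lemma}
\begin{proof}
If $w$ is an optimal weighting and $Q$ is a random member of $\FF$, then
\[
1\le\sum_v w(v)\Pr(v\in Q)\le t\max_v\Pr(v\in Q).
\]
By linear programming duality, there are nonnegative weights on $\FF$ with sum $t$ such that the members through any vertex have total weight at most $1$. Dividing these weights by $t$ gives the required distribution.
\end{proof}

A \emph{$\delta$-spread distribution} is a probability distribution $\pi$ on an intersecting family of routes such that each vertex lies on the random route with probability at most $\delta$. By Lemma~\ref{lem:duality}, to prove $\tau^*(\FF)<1/\delta$ for an intersecting family $\FF$, it suffices to show that $\FF$ carries no $\delta$-spread distribution.

The \emph{reach} of a subgraph $X$, written $\pi[X]$, is the probability that a route drawn from $\pi$ meets $X$. Adding a vertex to $X$ cannot lower its reach and raises it by at most $\delta$. Every route in the support of $\pi$ has reach $1$.

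We use Menger's theorem and two other classical facts; see~\cite{Sch03}. First, if a network with integer lower and upper bounds on its arcs and vertices has a feasible flow, then it has an integral feasible flow. Second, by Petersen's theorem, every $4$-regular multigraph, loops allowed, is the edge-disjoint union of two $2$-factors.

\begin{lemma}\label{lem:even}
If $H$ has maximum degree at most $4$, and $m$ of its edges lie on cycles, then $H$ contains disjoint cycles of total length at least $m/4$.
\end{lemma}
\begin{proof}
The edge sets in which every degree is even form a vector space over $\mathbb F_2$, and an edge on a cycle belongs to exactly half of them. So one of these sets has at least $m/2$ edges. In the subgraph it forms, add a loop at each vertex of degree $2$. Split the resulting $4$-regular multigraph into two $2$-factors and delete the loops. One of the two parts has at least $m/4$ edges.
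\end{proof}

\section{Fractional Longest Cycle Transversals}\label{sec:cycles}

In this section we use a spread distribution to build a long cycle. We first show that disjoint cycles of large reach can be merged into one cycle while keeping half of their total length. We then extract such cycles from a bounded number of random routes.

Let $\DD$ be a family of disjoint cycles. A \emph{link} is a path whose ends lie on different members of $\DD$ and whose interior vertices lie on no member.

\begin{lemma}\label{lem:links}
Let $\pi$ be a $\delta$-spread distribution, and let $\DD$ be a family of at least two disjoint cycles, each of reach at least $q$. If $b$ is a positive integer with $b\le q^2/(8\delta)$, then there is a set of pairwise disjoint links with at least $b$ ends on each member of $\DD$.
\end{lemma}
\begin{proof}
For each $D\in\DD$, fix another member $D'\in\DD$. Draw $Q$ and $Q'$ independently from $\pi$, and define a random set $\Lambda$ of links as follows.
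\begin{itemize}
\item If $Q$ meets at least two members of $\DD$, then $\Lambda$ consists of all links contained in $Q$.
\item If $Q$ meets exactly one member $D$ and $Q'$ meets $D'$, then the connected graph $Q\cup Q'$ contains a link with an end on $D$. Let $\Lambda$ consist of one such link.
\item Otherwise $\Lambda$ is empty.
\end{itemize}
The links contained in a route are edge-disjoint. So each vertex lies on at most two members of $\Lambda$, and on none unless it lies on $Q\cup Q'$. Also, whenever $Q$ meets $D$ and $Q'$ meets $D'$, some member of $\Lambda$ has an end on $D$. Give each link $P$ the weight $\Pr(P\in\Lambda)/(4\delta)$. The links through any vertex then have total weight at most $1$, and the links with an end on any given $D$ have total weight at least $q^2/(4\delta)\ge2b$.

Partition $\DD$ into classes $\DD_1$ and $\DD_2$ so as to maximize the weight of the links between the classes. Moving one cycle to the other class cannot increase this weight. Hence the links from each $D$ to the opposite class have weight at least $b$.

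Form a network on $V(G)$ in which every vertex has capacity $1$. For each edge $uv$, include the arc from $u$ to $v$ unless $u$ lies on a member of $\DD_2$ or $v$ lies on a member of $\DD_1$. For each $D\in\DD_1$, add a source joined to the vertices of $D$, and require it to send at least $b$ units. For each $D\in\DD_2$, add a sink joined from the vertices of $D$, and require it to receive at least $b$ units. The weighted links between the classes form a feasible flow, so there is an integral feasible flow. Its source-to-sink paths give the required links.
\end{proof}

The next lemma carries out one round of merging. The factor $3/2$ and the sacrifice of a small random part of the family come from Ma and Zhao~\cite{MZ26}. In our setting the round must also preserve reach.

\begin{lemma}\label{lem:round}
Let $s\ge50$ and $x\ge1$ be integers, and let $\pi$ be a $\delta$-spread distribution with $\delta\le q^2/(200s^4)$, where $q>0$. Let $\DD$ be a nonempty family of disjoint cycles, each of length at least $x$ and reach at least $q$. There is a family $\DD'$ of disjoint cycles, each of reach at least $(1-1/s)q$, such that $\|\DD'\|\ge(1-11/s)\|\DD\|$ and either $\DD'$ has only one member or every member has length at least $3x/2$.
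\end{lemma}
\begin{proof}
Call a cycle \emph{short} if its length is less than $3x/2$. We modify $\DD$ in two stages. Throughout the first stage, every cycle has length at least $x$ and reach at least $(1-1/s)q$, and every short cycle is an original member of $\DD$. If the family ever has only one member, or no short member, then we stop.

\medskip\noindent\emph{Gates.}
Since $24s^4\le(1-1/s)^2q^2/(8\delta)$, Lemma~\ref{lem:links} gives disjoint links with at least $24s^4$ ends on each current cycle. Partition the vertices of each short cycle $D$ into $2s$ subpaths, each containing at least $12s^3$ link ends. Fewer than $s$ of these subpaths have more than $|D|/s$ vertices. For distinct subpaths $A$, the events that a random route meets $D$ but not $D-V(A)$ are disjoint. So fewer than $s$ of these events have probability greater than $\pi[D]/s$. Hence one of the subpaths, which we call the \emph{gate} $A_D$, satisfies
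\begin{equation}\label{eq:gate}
|A_D|\le |D|/s\qquad\text{and}\qquad \pi[D-V(A_D)]\ge(1-1/s)q.
\end{equation}
The \emph{far ends} of $D$ are the other ends of the links that have an end in $A_D$.

\medskip\noindent\emph{First stage.}
Suppose that two far ends of some short cycle $D$ lie on the same cycle $E$, at distance at most $x/s$ along $E$. Remove the edges and interior vertices of a shortest subpath of $E$ between these far ends. Do the same for the subpath of $A_D$ between the two corresponding links, and add these links. This replaces $D$ and $E$ by one cycle and loses at most $5x/(2s)$ vertices. The new cycle is not short, and it has reach at least $(1-1/s)q$ by~\eqref{eq:gate}.

Choose links and gates afresh, and repeat this step as long as it applies to the chosen links and gates. Each step lowers the number of short cycles, so there are at most $\|\DD\|/x$ steps. The total length $M$ at the end of this stage therefore satisfies
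\[
M\ge\Bigl(1-\frac{5}{2s}\Bigr)\|\DD\|.
\]
If we have stopped, then the lemma holds. Otherwise we have links and gates such that, for each short cycle, any two of its far ends on a common cycle are at distance greater than $x/s$ along that cycle.

\medskip\noindent\emph{Second stage.}
Partition the vertices of each cycle into subpaths, called \emph{windows}, each with at least $x$ and fewer than $2x$ vertices. There are at most $M/x$ windows, and each short cycle forms a single window. Two windows are \emph{adjacent} if they are consecutive on a cycle.

A window contains at most $2s$ far ends of a given short cycle $D$, so these far ends occupy at least $6s^2$ windows. Each window is adjacent to at most two others. We may therefore choose $2s^2$ pairwise nonadjacent windows that contain far ends of $D$. Call them the \emph{targets} of $D$.

Select each window independently with probability $1/s$. Say that a short cycle \emph{fails} if fewer than two of its targets are selected. Splitting the targets into two groups of size $s^2$ shows that this has probability at most $2(1-1/s)^{s^2}\le2e^{-s}\le1/s$. So we can fix a selection with $\beta$ selected windows and $\varphi$ failing cycles, where
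\begin{equation}\label{eq:selection}
\beta+\varphi\le\frac{2M}{sx}.
\end{equation}

Form a multigraph on the selected windows as follows. Each short cycle $D$ that is not selected and does not fail contributes one edge, joining two of its selected targets. For this edge, fix one link from $A_D$ to each of the two targets. The multigraph is the edge-disjoint union of a subgraph with all degrees even and a forest, and the forest has at most $\beta$ edges. Call $D$ \emph{active} if its edge belongs to the even subgraph.

Add the two fixed links of every active cycle to the union of the current cycles. Each added link joins an active cycle to a selected window, and no active cycle contains a selected window. Thus each active cycle contains exactly two ends of added links, and each selected window contains an even number of them. In each active cycle, remove the edges and interior vertices of the subpath of its gate between the two ends. In each selected window, pair the first end with the second, the third with the fourth, and so on, and remove the edges and interior vertices of the subpath between each pair. Every end of an added link gains one edge and loses one, so the resulting graph is a union of disjoint cycles.

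Each of these cycles $Z$ is either an unchanged cycle or contains an added link. In the latter case $Z$ contains $D-V(A_D)$ for some active $D$, and so it has reach at least $(1-1/s)q$. We claim that such a $Z$ is not short. If it uses two active cycles, then $|Z|\ge2(1-1/s)x$. If it uses only one, then it consists of the remaining part of $D$, the two links of $D$, and a subpath of an old cycle between two targets of $D$. These targets are distinct and nonadjacent, so the subpath contains a whole window, and $|Z|\ge(2-1/s)x$. This proves the claim.

Let $\DD'$ consist of the resulting cycles other than the unchanged short ones. Each vertex lost in this stage lies in a selected window, in a failing cycle, in a cycle whose edge belongs to the forest, or in a gate. By~\eqref{eq:gate} and~\eqref{eq:selection}, the number of lost vertices is at most
\[
2x\beta+\frac{3x}{2}\varphi+\frac{3x}{2}\beta+\frac Ms\le\frac{8M}{s}.
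\]
Hence $\|\DD'\|\ge(1-8/s)M\ge(1-11/s)\|\DD\|$.
\end{proof}

\begin{prop}\label{prop:merge}
Let $G$ be a graph in which every cycle has length at most $\ell$, and let $s=50\ceil{\lg\ell}$. Let $p>0$, and let $\pi$ be a $\delta$-spread distribution in $G$ with $\delta\le p^2/(800s^4)$. If $\DD$ is a nonempty family of disjoint cycles, each of reach at least $p$, then $G$ has a cycle of length at least $\|\DD\|/2$ and reach at least $p/2$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:round} repeatedly, starting with $x=3$ and $q=p$, until only one cycle remains. After each round, replace $x$ by $\ceil{3x/2}$ and $q$ by $(1-1/s)q$. During the first $2\lg\ell$ rounds we have $q\ge p/2$, so the lemma applies. If more than one cycle remains after $j$ rounds, then $3(3/2)^j\le\ell$. So the process ends within $2\lg\ell$ rounds. The final cycle has reach at least $p/2$ and length at least $(1-22s^{-1}\lg\ell)\|\DD\|\ge\|\DD\|/2$.
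\end{proof}

We now look for disjoint cycles to merge. A few random routes have little overlap, but some vertices may lie on all of them. To avoid such vertices, we add the routes one at a time and keep only those parts that attach at lightly used vertices.

Fix a spread distribution $\pi$, a number $p\in(0,1]$, and routes $Q_1,\dots,Q_k$ in the support of $\pi$. The \emph{pieces} of $Q_i$ are the components of $Q_i-V(Q_1\cup\dots\cup Q_{i-1})$. Thus $Q_1$ is a piece, and each vertex of $Q_1\cup\dots\cup Q_k$ lies in exactly one piece, which is a piece of the first route through that vertex.

For $i\ge2$, the route $Q_i$ meets $Q_1$. So each piece $X$ of $Q_i$ is a path, and one or two edges of $Q_i$ leave it. We call these edges the \emph{legs} of $X$, and their ends outside $X$ its \emph{feet}. A piece with two legs is an \emph{ear}; its two feet may coincide.

We define \emph{sound} pieces recursively. The piece $Q_1$ is sound. For $i\ge2$, a piece $X$ of $Q_i$ is sound if $\pi[X]\ge p$ and each foot of $X$ lies on exactly one of $Q_1,\dots,Q_{i-1}$ and belongs to a sound piece.

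\begin{lemma}\label{lem:frame}
If the sound ears contain $m$ vertices in total, then $Q_1\cup\dots\cup Q_k$ contains disjoint cycles of total length at least $m/4$, each of reach at least $p$.
\end{lemma}
\begin{proof}
Let $H_i$ be the union of the sound pieces of $Q_1,\dots,Q_i$ together with their legs, and let $H=H_k$. By induction, each $H_i$ is connected. A sound ear of $Q_i$ has its feet in $H_{i-1}$, so the ear and its legs lie on a cycle of $H$. Hence at least $m$ edges of $H$ lie on cycles.

If a vertex $u$ is a foot of a sound piece of $Q_i$, then $Q_i$ is the second route through $u$. So every edge of $H$ at $u$ belongs to one of the first two routes through $u$, and $H$ has maximum degree at most $4$. By Lemma~\ref{lem:even}, it remains to show that every cycle $Z$ in $H$ has reach at least $p$.

Let $i$ be the largest index such that $Z$ meets a piece of $Q_i$, and let $X$ be such a piece. An edge of $H$ that has an end in $X$ and does not belong to $Q_i$ is a leg of a piece of a later route, so it is not in $Z$. Thus at each vertex of $X$ that it visits, $Z$ uses both edges of $Q_i$. It follows that $Z$ contains $X$, and so $\pi[Z]\ge\pi[X]\ge p$.
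\end{proof}

\begin{lemma}\label{lem:sound}
Let $\pi$ be $\delta$-spread with $\delta\le p$, and draw $Q_1,\dots,Q_k$ independently from $\pi$. For each $i$, each route $Q$ in the support of $\pi$, and each $v\in V(Q)$,
\[
\Pr(\text{$v$ lies in no sound piece of $Q_i$}\mid Q_i=Q)\le3^kk^2p.
\]
\end{lemma}
\begin{proof}
Let $f_i$ be the maximum of this probability over all $Q$ and $v$. Note that $f_1=0$. Fix $i\ge2$, condition on $Q_i=Q$, and fix $v\in V(Q)$.

Since $\pi[Q]=1$, we can grow a subpath of $Q$ from $v$, one vertex at a time, until we obtain a subpath $Y$ with $p\le\pi[Y]\le2p$. The probability that an earlier route meets $Y$ is at most $2kp$. If none does, then $v$ lies in a piece $X$ of $Q_i$ that contains $Y$, and so $\pi[X]\ge p$.

Now fix one of the two directions along $Q$. For $j<i$, let $u_j$ be the first vertex of $Q_j$ that we encounter on leaving $v$ in this direction, if there is one. The vertex $u_j$ is determined by $Q_j$. If $X$ has a foot in this direction, then that foot equals $u_j$ for every earlier route $Q_j$ that contains it.

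For distinct $j,j'<i$, the probability that $u_j$ exists and lies on $Q_{j'}$ is at most $\delta$. So the probability that the foot lies on two earlier routes is at most $\binom k2\delta$. Suppose instead that the foot lies on only one earlier route $Q_j$, and that its piece is not sound. Then $u_j$ lies in no sound piece of $Q_j$. Conditioning on $Q_j$ shows that this last event has probability at most $f_j$.

Summing over both directions gives
\[
f_i\le2kp+k^2\delta+2\sum_{j<i}f_j\le3k^2p+2\sum_{j<i}f_j.
\]
By induction, $f_i\le3^{i-1}k^2p$.
\end{proof}

We can now prove the bound for cycles. The argument only needs the cycles to be long up to a constant factor, so we state it in that generality.

\begin{theorem}\label{thm:long}
For each positive integer $K$ there is a constant $C_K$ with the following property. If the longest cycles of $G$ have length $\ell$, and $\FF$ is a nonempty intersecting family of cycles in $G$, each of length at least $\ell/K$, then $\tau^*(\FF)\le C_K\lg^4\ell$.
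\end{theorem}
\begin{proof}
Set
\[
k=10K,\qquad p=\frac1{10\cdot3^kk^2},\qquad s=50\ceil{\lg\ell},\qquad\delta=\frac{p^2}{800s^4}.
\]
By Lemma~\ref{lem:duality}, it suffices to show that $\FF$ carries no $\delta$-spread distribution. Suppose that $\pi$ is one, and draw $Q_1,\dots,Q_k$ independently from $\pi$. These routes are cycles, so every piece other than $Q_1$ is an ear. By Lemma~\ref{lem:sound}, the expected number of vertices in sound ears is at least
\[
\frac9{10}\cdot(k-1)\cdot\frac\ell K>8\ell.
\]
For some outcome, Lemma~\ref{lem:frame} therefore gives disjoint cycles of total length greater than $2\ell$, each of reach at least $p$. Proposition~\ref{prop:merge} then gives a cycle of length greater than $\ell$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:cycles}
If $G$ is a $2$-connected graph whose longest cycles have $\ell$ vertices, then $\lct^*(G)=O(\log^4\ell)$.
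\end{theorem}
\begin{proof}
The longest cycles form an intersecting family, so Theorem~\ref{thm:long} applies with $K=1$.
\end{proof}

\section{Fractional Longest Path Transversals}\label{sec:paths}

For paths, the preceding proof can fail because a piece at the end of a path is not an ear. Indeed, almost all vertices of a longest path may lie in two tails that other longest paths rarely meet. We therefore set aside the two tails of one longest path, and build a cycle that avoids them and is long compared with the rest of that path. Our first lemma shows that this gives a contradiction.

\begin{lemma}\label{lem:reattach}
Let $P$ be a longest path in a connected graph $G$, let $W$ be a subpath of $P$, and let $T=V(P)-V(W)$. Let $\delta<1$, and let $\pi$ be a $\delta$-spread distribution on longest paths of $G$ that avoid $T$. If $D$ is a cycle in $G-T$ with $\pi[D]>\delta$, then $|D|<2|W|$.
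\end{lemma}
\begin{proof}
Each path in the support of $\pi$ meets $P$ and hence meets $W$. Since $\delta<1$, it follows that $W$ has distinct ends $u_1$ and $u_2$.

We claim that $G-T$ has two disjoint paths from $\{u_1,u_2\}$ to $V(D)$. If not, then by Menger's theorem some vertex $z$ lies on every path from $\{u_1,u_2\}$ to $V(D)$ in $G-T$. As $\pi[D]>\delta$, some path $Q$ in the support of $\pi$ meets $D$ and avoids $z$. This path meets $W-z$, and each component of $W-z$ contains $u_1$ or $u_2$. So $(Q\cup W)-z$ contains a path from $\{u_1,u_2\}$ to $V(D)$, a contradiction.

Take two such disjoint paths, each meeting $D$ only in its last vertex, and join them by the longer subpath of $D$ between those vertices. The result is a $u_1u_2$-path in $G-T$ with more than $|D|/2$ vertices. It can replace $W$ in $P$, so $|D|/2<|W|$.
\end{proof}

The tails must be chosen carefully. They should be long, but the paths that avoid them must still meet one another far enough apart to create long ears. We find such tails by comparing several random paths that play symmetric roles.

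Fix a spread distribution $\pi$ on the longest paths of $G$. For each path $Q$ in its support, choose a \emph{center} $c(Q)\in V(Q)$ such that both subpaths from $c(Q)$ to an end of $Q$ have reach at least $1/2$. These subpaths are the \emph{halves} of $Q$. Since $\pi[Q]=1$, the last vertex of the shortest initial subpath of reach at least $1/2$ is a center. Let $Q^{(m)}$ be the subpath formed by the vertices at distance less than $m$ from $c(Q)$ along $Q$, so that $|Q^{(m)}|<2m$. If a subgraph $B$ meets $Q$, then the \emph{span} of $B$ on $Q$ is the shortest subpath of $Q$ containing $V(B)\cap V(Q)$.

For the rest of this section, $\ell\ge2$ is the number of vertices in a longest path, and
\[
K=128,\qquad r=4(K+1)^2,\qquad k=r+K,\qquad\gamma=\frac1{2(K+1)(\lg\ell+2)}.
\]

\begin{lemma}\label{lem:tails}
There are a path $P$ in the support of $\pi$ and a positive integer $m$ for which the set $T=V(P)-V(P^{(m)})$ has the following properties.
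\begin{enumerate}[(a)]
\item A path drawn from $\pi$ avoids $T$ with probability at least $1/2$.
\item Let $Q_1,\dots,Q_k$ be drawn independently from $\pi$ conditioned on avoiding $T$. With probability at least $\gamma$, for every $i$ with $r<i\le k$, the span of $Q_1\cup\dots\cup Q_r$ on $Q_i$ contains more than $m/2$ vertices of $Q_i^{(m)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For paths $Q$ and $Q'$ in the support of $\pi$, let $\rho(Q,Q')$ be the greatest distance along $Q$ from $c(Q)$ to a vertex of $Q'$. Draw $Q_0,Q_1,\dots,Q_k$ independently from $\pi$. Let $I=\{r+1,\dots,k\}$, and for $i\in\{0\}\cup I$ let
\[
R_i=\max_{1\le j\le r}\rho(Q_i,Q_j).
\]
Consider the following events.
\begin{enumerate}[(1)]
\item $R_0\le R_i$ for all $i\in I$.
\item $\rho(Q_0,Q_i)\le R_0$ for all $i\in I$.
\item For all $i\in I$, both halves of $Q_i$ meet $Q_1\cup\dots\cup Q_r$.
\item The set of paths $Q$ with $\rho(Q_0,Q)\le R_0$ has $\pi$-measure at least $1/2$.
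\end{enumerate}

By symmetry among the $K+1$ paths indexed by $\{0\}\cup I$, event (1) has probability at least $1/(K+1)$. For each $i\in I$, symmetry among $Q_1,\dots,Q_r,Q_i$ gives $\Pr(\rho(Q_0,Q_i)>R_0)\le1/(r+1)$. So (2) fails with probability at most $K/(r+1)$. By the choice of centers, (3) fails with probability at most $2K2^{-r}$. Finally, given $Q_0$, let $\mu$ be the least integer such that $\rho(Q_0,Q)\le\mu$ with probability at least $1/2$. If (4) fails, then $\rho(Q_0,Q_j)<\mu$ for all $j$ with $1\le j\le r$, and this has probability at most $2^{-r}$. Hence all four events occur with probability at least
\[
\frac1{K+1}-\frac K{r+1}-\frac{2K+1}{2^r}\ge\frac1{2(K+1)}.
\]

The least power of two greater than $R_0$, where $1$ counts as a power of two, takes at most $\lg\ell+2$ values. So we can fix $P$ and $m$ such that, conditional on $Q_0=P$, with probability at least $\gamma$ all four events occur and this power equals $m$.

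Consider such an outcome. We have $R_0<m$ and $R_0+1>m/2$. A path $Q$ with $\rho(P,Q)\le R_0$ avoids $T$. So (4) gives (a), and by (2) and the definition of $R_0$, all of $Q_1,\dots,Q_k$ avoid $T$. For $i\in I$, events (1) and (3) show that the span of $Q_1\cup\dots\cup Q_r$ on $Q_i$ contains $c(Q_i)$ and a vertex at distance at least $R_0$ from it. The span therefore contains at least $R_0+1>m/2$ vertices of $Q_i^{(m)}$.

Thus, with probability at least $\gamma$, the paths $Q_1,\dots,Q_k$ all avoid $T$ and have the property in (b). Conditioning on the event that they all avoid $T$ can only raise this probability, and under this conditioning they remain independent. This proves (b).
\end{proof}

\begin{theorem}\label{thm:paths}
If $G$ is a connected graph whose longest paths have $\ell\ge2$ vertices, then $\lpt^*(G)=O(\log^6\ell)$.
\end{theorem}
\begin{proof}
Set
\[
p=\frac\gamma{10\cdot3^kk^2},\qquad s=50\ceil{\lg\ell},\qquad\delta=\frac{p^2}{1600s^4}.
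\]
Since $k$ is an absolute constant, $1/\delta=O(\log^6\ell)$. By Lemma~\ref{lem:duality}, it suffices to show that there is no $\delta$-spread distribution $\pi$ on the longest paths of $G$. Suppose that there is one, and take $P$, $m$, and $T$ from Lemma~\ref{lem:tails}. Let $\pi'$ be $\pi$ conditioned on avoiding $T$. By part (a) of that lemma, $\pi'$ is a $2\delta$-spread distribution in $G-T$. From now on, reach and soundness refer to $\pi'$, while the centers stay as they were.

Draw $Q_1,\dots,Q_k$ independently from $\pi'$. Let $N$ be the number of pairs $(i,v)$ such that $r<i\le k$ and $v$ is a vertex of $Q_i^{(m)}$ lying in no sound piece of $Q_i$. Lemma~\ref{lem:sound} gives $\EE N\le2mK\gamma/10$. By Markov's inequality,
\[
\Pr(N\ge Km/4)\le4\gamma/5<\gamma.
\]
So there is an outcome in which $N<Km/4$ and the property in Lemma~\ref{lem:tails}(b) holds.

For $i>r$, a piece of $Q_i$ that meets the span of $Q_1\cup\dots\cup Q_r$ on $Q_i$ has vertices of earlier routes on both sides, so it is an ear. Since distinct pieces are disjoint, the sound ears contain more than $Km/2-Km/4=32m$ vertices. By Lemma~\ref{lem:frame}, the graph $G-T$ has disjoint cycles of total length at least $8m$, each of reach at least $p$.

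No cycle of $G$ has more than $\ell$ vertices. We may therefore apply Proposition~\ref{prop:merge} to $G-T$ and $\pi'$. It gives a cycle $D$ in $G-T$ with $|D|\ge4m>2|P^{(m)}|$ and $\pi'[D]\ge p/2>2\delta$. This contradicts Lemma~\ref{lem:reattach}, applied to $\pi'$ with $W=P^{(m)}$.
\end{proof}

\section{Covering and Orbit Bounds}\label{sec:apps}

In this section, $G$ is a connected graph whose longest paths have $\ell\ge2$ vertices, and $C$ is an absolute constant for which Theorem~\ref{thm:paths} gives $\lpt^*(G)\le C\lg^6\ell$. Each statement also holds for longest cycles in $2$-connected graphs, with exponent $4$ in place of $6$.

\begin{cor}\label{cor:cover}
Let $t=C\lg^6\ell$, let $0<\varepsilon<1$, and consider any $m$ longest paths of $G$.
\begin{enumerate}[(a)]
\item At least $m/t$ of the paths have a common vertex.
\item Some set of at most $\ceil{t\ln(1/\varepsilon)}$ vertices meets all but at most $\varepsilon m$ of the paths.
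\item Some set of at most $\floor{t\ln m}+1$ vertices meets all of the paths.
\end{enumerate}
\end{cor}
\begin{proof}
Part (a) is Lemma~\ref{lem:duality} applied to the uniform distribution on the given paths. For (b) and (c), repeatedly choose a vertex that lies on as many of the remaining paths as possible, and discard those paths. By (a), at most $me^{-j/t}$ paths remain after $j$ steps.
\end{proof}

In particular, if the longest paths of $G$ have $N$ distinct vertex sets, then $\lpt(G)\le1+C\lg^6\ell\,\ln N$. So a graph with $\lpt(G)\ge n^{\Omega(1)}$ must have $\exp(n^{\Omega(1)})$ longest paths.

Our last corollary is a statement of Lov\'asz type for graphs that have symmetries but need not be vertex-transitive.

\begin{cor}\label{cor:orbit}
For every longest path $P$ of $G$, some orbit $O$ of the automorphism group of $G$ satisfies
\[
|V(P)\cap O|\ge\frac{|O|}{C\lg^6\ell}.
\]
Consequently, if every orbit has at least $a\ge2$ vertices, then $G$ has a path with $\Omega(a/\log^6a)$ vertices.
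\end{cor}
\begin{proof}
The image of $P$ under a uniformly random automorphism is a longest path. It contains a given vertex of an orbit $O$ with probability $|V(P)\cap O|/|O|$, so the first assertion follows from Lemma~\ref{lem:duality}. For the second, either $\ell\ge a$, or $\ell\ge a/(C\lg^6\ell)\ge a/(C\lg^6a)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We end with three questions, beginning with the one that seems hardest. Each has a version for longest cycles in $2$-connected graphs. The first asks whether the bounds of Long, Milans, and Wigal~\cite{LMW24} extend to all graphs without the fractional relaxation.

\begin{problem}
Is there a constant $c$ such that every connected $n$-vertex graph $G$ satisfies $\lpt(G)=O(\log^cn)$?
\end{problem}

Our method does not seem to reach this problem. It gives up a constant fraction of the available length, and it can afford to because the random routes are nearly disjoint. The longest paths that avoid a small set of vertices may instead agree almost everywhere.

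For the fractional parameter we expect more than we have proved. In Section~\ref{sec:cycles}, the logarithms arise only because the merging takes $O(\log\ell)$ rounds, each of which loses some length.

\begin{conj}\label{conj:constant}
There is an absolute constant $C$ such that $\lpt^*(G)\le C$ for every connected graph $G$.
\end{conj}

For vertex-transitive graphs, Conjecture~\ref{conj:constant} follows from the theorem of Ma and Zhao~\cite{MZ26}. In general it would answer the following question, which for $q=3$ is a relaxation of the problem of three longest paths.

\begin{problem}
Is there, for each $q$, an integer $m$ such that among any $m$ longest paths of any connected graph, some $q$ have a common vertex?
\end{problem}

By Corollary~\ref{cor:cover}, it suffices to take $m=O(q\log^6\ell)$ if $m$ is allowed to depend on $\ell$.

\end{document}
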